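\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Convex bodies of constant brightness in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
A convex body in $\R^d$ has constant brightness if all its projections to hyperplanes have the same volume. We treat the counterparts of Jung's problem and of the Blaschke--Lebesgue problem for these bodies, as $d\to\infty$. If the brightness is that of the unit ball, the largest possible diameter is asymptotic to $\sqrt{d/(2\log 2)}$. We also find the sharp asymptotic bounds for circumradius, mean width and inradius. The least volume is $1-c/d+o(1/d)$ times the volume of the ball, where $c\in[1/(2\pi),\log 2]$ is the value of a variational problem in Gauss space.
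\end{abstract}

\section{Introduction}\label{sec1}

By Aleksandrov's projection theorem, a centrally symmetric convex body is determined, up to a translation, by the volumes of its shadows. Without symmetry this fails even for the shadows of a ball, as an example of Blaschke \cite{Bla16} shows. To describe all such examples, we fix some notation. We work in $\R^d$, $d\ge 3$, with scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$ and origin $o$. The unit ball $B^d$ has volume $\kappa_d$, and $\sigma$ is the rotation invariant probability measure on the unit sphere $\Sd$. A convex body $K$ is a compact convex set with interior points. Its support function is $h(K,\cdot)$, its surface area measure is $S_{d-1}(K,\cdot)$, and
$$ v(K):=V_d(K)/\kappa_d$$
is its normalized volume. Let $\B_d$ be the set of convex bodies all of whose orthogonal projections to hyperplanes have $(d-1)$-dimensional volume $\kappa_{d-1}$. Up to dilatation, these are the bodies of {\em constant brightness}.

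We call a Borel function $f:\Sd\to[0,2]$ {\em admissible} if
$$ f(u)+f(-u)=2\quad\mbox{for all }u\in\Sd,\qquad \int_{\Sd}uf(u)\,\sigma(\D u)=o.$$
Cauchy's projection formula, the injectivity of the cosine transform on even measures, and Minkowski's existence theorem give the following well-known description (see \cite[Sect.~3.3]{Gar06} and \cite[Sect.~8.2]{Sch14}).

\vspace{2mm}

\noindent{\bf Theorem A.} {\em A convex body $K$ belongs to $\B_d$ if and only if $S_{d-1}(K,\cdot)=d\kappa_d\,f\sigma$ with an admissible function $f$. Every admissible function arises in this way.}

\vspace{2mm}

This describes the bodies only through the solution of a Minkowski problem, and it says little about their shape. For bodies of constant width, the corresponding extremal questions are classical. Jung's theorem gives the largest circumradius. The Blaschke--Lebesgue problem asks for the least volume. Its high-dimensional version, due to Schramm \cite{Schr88}, was answered by Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR25}: the volume can be exponentially smaller than that of the ball. For constant brightness, the least volume is an open problem, too. For work on it, mainly in dimension three, we refer to Campi, Colesanti and Gronchi \cite{CCG95} and Gronchi \cite{Gro98}. Examples of revolution in all dimensions are found in Firey \cite{Fir70} and, recently, in Zvavitch \cite{Zva26}.

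For large $d$, the only estimates for $K\in\B_d$ that we know of are those which follow from general inequalities. They are
\begin{equation}\label{1.1}
{\rm diam}\,K\le \frac{d\kappa_d}{\kappa_{d-1}}\sim\sqrt{2\pi d},\qquad 2^{-1/(d-1)}\le v(K)\le 1,\qquad r(K)\ge 1-(1-v(K))^{1/d},
\end{equation}
where $r(K)$ is the inradius. The first holds since the length of a chord times the volume of the projection along it is at most $dV_d(K)$. The second comes from the affine and the ordinary isoperimetric inequality. The third is Diskant's inequality (see \cite[Sect.~7.2]{Sch14}); together with the second, it guarantees only an inradius of order $(\log d)/d$.

Our first aim is to find out how large a body of constant brightness can be. We denote by $\varphi$ and $\Phi$ the standard normal density and distribution function, and we put
$$ \tau:=\sqrt{2\log 2}.$$

\begin{theorem}\label{T1}
Let $D_d$, $R_d$, $W_d$ be the suprema over $\B_d$ of the diameter, the circumradius and the mean width, respectively. Then
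$$ \lim_{d\to\infty}\frac{D_d}{\sqrt d}=\frac1\tau,\qquad \lim_{d\to\infty}\frac{R_d}{\sqrt d}=\frac1{2\tau},\qquad \lim_{d\to\infty}W_d=2\Phi(\tau)+\frac{2\varphi(\tau)}{\tau}\approx 2.10.$$
All three limits are attained by the $d$-dimensional versions of Blaschke's body.
\end{theorem}

The proof shows also that a body of $\B_d$ can be long in one direction only: it lies within distance $o(\sqrt d)$ of a segment that starts at its Santal\'o point.

The second aim is the asymptotic behavior of the least volume. Let $k\ge 2$, and let $G$ be a standard Gaussian vector in $\R^k$. We extend an admissible function $f$ on ${\mathbb S}^{k-1}$ by $f(g):=f(g/\|g\|)$ and $f(o):=1$. For such a function and for a convex function $\psi:\R^k\to\R$ of at most quadratic growth, with Legendre transform $\psi^*$, we define
$$ J(f,\psi):=\log\left((2\pi)^{-k/2}\int_{\R^k}e^{-\psi^*(x)}\,\D x\right)-\E\left[\left(\psi(G)-\tfrac12\|G\|^2\right)f(G)\right].$$
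Let $c$ be the supremum of $J(f,\psi)$ over all $k$, $f$ and $\psi$.

\begin{theorem}\label{T2}
We have $1/(2\pi)\le c\le\log 2$ and
$$ \inf_{K\in\B_d}v(K)=1-\frac cd+o\left(\frac1d\right)\quad\mbox{as }d\to\infty.$$
\end{theorem}

The bound $c\le\log 2$ merely restates the lower volume estimate in (\ref{1.1}). The new assertions are that $1/d$ is the exact order, that the coefficient converges, and that its limit is $c$. Functionals like $J$ are familiar from the moment measures of Cordero-Erausquin and Klartag \cite{CK15} and from Fathi's symmetrized transport inequality \cite{Fat18}.

Finally, every body of $\B_d$ contains almost a unit ball. This follows from an inequality which needs only an upper bound for the surface area measure.

\begin{theorem}\label{T3}
Let $K\subset\R^d$ be a convex body with $S_{d-1}(K,\cdot)\le S_{d-1}(\rho B^d,\cdot)$, and let $\alpha:=2d/(d+1)$. Then $r(K)\le\rho$ and
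\begin{equation}\label{1.2}
(\rho-r(K))^\alpha\le\rho^\alpha-v(K)^{\alpha/d}.
\end{equation}
In particular, uniformly for $K\in\B_d$,
$$ 1-(1+o(1))\frac{\tau}{\sqrt d}\le r(K)\le 1.$$
\end{theorem}

We emphasize that our solutions of the extremal problems are asymptotic. We do not find the extremal bodies in any fixed dimension, we do not evaluate $c$, and we do not know whether the rate $1/\sqrt d$ in Theorem \ref{T3} is optimal.

Section \ref{sec2} contains the estimates on which all proofs rest. Theorem \ref{T1} is proved in Section \ref{sec3}. The asymptotic formula of Theorem \ref{T2} is proved in Section \ref{sec4}, and the example in Section \ref{sec5} gives the lower bound for $c$. Section \ref{sec6} is devoted to Theorem \ref{T3}.

\section{Preliminaries}\label{sec2}

We use the following facts from \cite{Sch14}. If $S_{d-1}(K,\cdot)=d\kappa_d\,f\sigma$ with some $f\ge0$, then Minkowski's inequality states that every convex body $L$ satisfies
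\begin{equation}\label{2.1}
\int h(L,\cdot)f\,\D\sigma\ge v(K)^{(d-1)/d}\,v(L)^{1/d},
\end{equation}
with equality for $L=K$. If the Santal\'o point of $K$ is $o$, then the Blaschke--Santal\'o inequality states that
\begin{equation}\label{2.2}
\int h(K,\cdot)^{-d}\,\D\sigma\le\frac1{v(K)}.
\end{equation}

The first lemma is a form of the affine isoperimetric inequality, with its usual proof.

\begin{lemma}\label{L1}
If $S_{d-1}(K,\cdot)=d\kappa_d\,f\sigma$ and $f\le M$, then
$$ \left(\int f\,\D\sigma\right)^{d+1}\le M\,v(K)^{d-1}.$$
\end{lemma}

\begin{proof}
Let $o$ be the Santal\'o point of $K$, and write $h=h(K,\cdot)$. By H\"older's inequality and (\ref{2.2}),
\begin{align*}
M^{-\frac1{d+1}}\int f\,\D\sigma&\le\int f^{\frac d{d+1}}\,\D\sigma\\
&\le\left(\int hf\,\D\sigma\right)^{\frac d{d+1}}\left(\int h^{-d}\,\D\sigma\right)^{\frac1{d+1}}\le v(K)^{\frac{d-1}{d+1}}.\qedhere
\end{align*}
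\end{proof}

An admissible function has integral $1$. Hence, $K\in\B_d$ has the surface area of $B^d$, so that $v(K)\le1$ by the isoperimetric inequality. Lemma \ref{L1} with $M=2$ gives $v(K)\ge2^{-1/(d-1)}$. This proves the volume estimates in (\ref{1.1}).

Whenever a body $K\in\B_d$ is given, we assume from now on that its Santal\'o point is $o$. We write $h$ for its support function and $f$ for its admissible function, and we put $x_+:=\max\{x,0\}$. The next lemma says that $h$ is rarely much smaller than $1$, and that it can be much larger only where $K$ has almost no surface area.

\begin{lemma}\label{L2}
For $K\in\B_d$,
$$ \int(1-h)_+\,\D\sigma\le\frac2d,\qquad \int(1-h)_+^2\,\D\sigma\le\frac4{d^2},\qquad \int(h-1)_+f\,\D\sigma\le\frac4d.$$
\end{lemma}

\begin{proof}
By (\ref{2.2}), $\int h^{-d}\,\D\sigma\le2$. Where $h<1$, the number $x=d(1-h)$ satisfies $\max\{x,x^2/2\}\le e^x\le h^{-d}$. This gives the first two estimates. Further, $\int(h-1)f\,\D\sigma=v(K)-1\le0$. Therefore,
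$$ \int(h-1)_+f\,\D\sigma\le\int(1-h)_+f\,\D\sigma\le\frac4d.\qedhere$$
\end{proof}

It is convenient to transfer this to Gauss space. Let $G$ be a standard Gaussian vector in $\R^d$, and put
$$ A:=K/\sqrt d,\qquad H:=h(A,\cdot).$$
The variables $U=G/\|G\|$ and $R=\|G\|/\sqrt d$ are independent, with $\E R\le1$ and $\E|R-1|\le\E|R^2-1|\le\sqrt{2/d}$. Since $H(G)-1=R(h(U)-1)+(R-1)$, Lemma \ref{L2} yields
\begin{equation}\label{2.3}
\E(1-H(G))_+\le\eta_d,\qquad \E\left[(H(G)-1)_+f(G)\right]\le\eta_d,
\end{equation}
where $\eta_d:=4/d+\sqrt{2/d}$.

For $j\in\{1,2\}$, let $G^{(j)}$ be a standard Gaussian vector in $\R^j$. Let $\mathcal F_j$ be the set of measurable functions $F:\R^j\to[0,2]$ with
$$ F(s)+F(-s)=2\ \mbox{ a.e.},\qquad \E\big[F(G^{(j)})\,G^{(j)}\big]=o.$$
The conditional expectation of $f(G)$, given $j$ orthonormal coordinates of $G$, belongs to $\mathcal F_j$. The set $\mathcal F_j$ is sequentially compact in the weak$^*$ topology of $L^\infty$. The constant $\tau$ enters through the following observation.

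\begin{lemma}\label{L3}
If $F\in\mathcal F_1$ vanishes almost everywhere on $(t,\infty)$, then $t\ge\tau$.
\end{lemma}

\begin{proof}
Since $F(s)+F(-s)=2$, we have $t\ge0$. Moreover,
$$ 0=\int_0^\infty(F(s)-1)s\varphi(s)\,\D s\le\int_0^ts\varphi(s)\,\D s-\int_t^\infty s\varphi(s)\,\D s=\varphi(0)-2\varphi(t).$$
Hence $e^{-t^2/2}\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec3}

Let $K_d\in\B_d$, $d\ge3$, be an arbitrary sequence, and let $A_d,H_d,f_d$ be as in Section \ref{sec2}. Choose $p_d\in A_d$ of maximal norm. Let $\varepsilon_d$ be the largest distance of a point of $A_d$ from the segment $[o,p_d]$.

\begin{lemma}\label{L4}
We have $\limsup_{d\to\infty}\|p_d\|\le1/\tau$ and $\lim_{d\to\infty}\varepsilon_d=0$.
\end{lemma}

\begin{proof}
Since $\langle a,\cdot\rangle\le H_d$ for $a\in A_d$, it follows from (\ref{2.3}) that
\begin{equation}\label{3.1}
\E\left[(\langle a,G\rangle-1)_+f_d(G)\right]\le\eta_d\quad\mbox{for all }a\in A_d.
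\end{equation}

Suppose that $\|p_d\|\ge1/t$ along a subsequence, where $0<t<\tau$. Let $\xi:=\langle p_d,G\rangle/\|p_d\|$, and let $F_d\in\mathcal F_1$ be the conditional expectation of $f_d(G)$ given $\xi$. We have $(\xi-t)_+\le t(\|p_d\|\xi-1)_+$, so that (\ref{3.1}) gives $\E[(\xi-t)_+F_d(\xi)]\le t\eta_d$. A weak$^*$ limit point of the $F_d$ therefore vanishes almost everywhere on $(t,\infty)$. This contradicts Lemma \ref{L3} and proves the first assertion.

For the second, choose $a_d\in A_d$ at distance $\varepsilon_d$ from $[o,p_d]$. Identify a two-dimensional subspace containing $p_d$ and $a_d$ isometrically with $\R^2$. Let $F_d\in\mathcal F_2$ now be the conditional expectation of $f_d(G)$ given the projection of $G$ to this subspace. Every subsequence has a further subsequence along which $p_d\to p$ and $a_d\to a$ in $\R^2$, and $F_d\to F\in\mathcal F_2$ in the weak$^*$ sense. Here $\|a\|\le\|p\|$.

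The functions $(\langle p_d,\cdot\rangle-1)_+$ and $(\langle a_d,\cdot\rangle-1)_+$ converge in the Gaussian $L^1$ space. By (\ref{3.1}), $F$ vanishes almost everywhere on the sets $\{\langle p,\cdot\rangle>1\}$ and $\{\langle a,\cdot\rangle>1\}$. Since $F(s)+F(-s)=2$, the open set
$$ \{s\in\R^2:\langle p,s\rangle>1,\ \langle a,-s\rangle>1\}$$
must be empty. This is possible only if $a=o$ or $a$ is a positive multiple of $p$. In either case $a\in[o,p]$, so that $\varepsilon_d\to0$ along the subsequence.
\end{proof}

The diameter of $A_d$ is at most $\|p_d\|+2\varepsilon_d$, and its circumradius is at most $\|p_d\|/2+\varepsilon_d$. Thus, Lemma \ref{L4} gives the required upper bounds for $D_d$ and $R_d$.

We turn to the mean width of $K_d$, which is
\begin{equation}\label{3.2}
2\int h(K_d,\cdot)\,\D\sigma=\frac{2\,\E H_d(G)}{\E R}=(2+o(1))\,\E H_d(G).
\end{equation}
Put $e:=p_d/\|p_d\|$ and write $G=\xi e+G'$ with $G'\perp e$. Let $F_d\in\mathcal F_1$ be the conditional expectation of $f_d(G)$ given $\xi$, and define
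$$ m_d(s):=\E H_d(se+G'),\qquad s\in\R.$$
Since $A_d\subset[o,p_d]+\varepsilon_dB^d$, we have
$$ H_d(g+y)-H_d(g)\le H_d(y)\le\langle p_d,y\rangle_++\varepsilon_d\|y\|\quad\mbox{for }g,y\in\R^d.$$
Consequently, the difference quotients of $m_d$ lie between $-\varepsilon_d$ and $\|p_d\|+\varepsilon_d$, and $H_d(se+\cdot)$ has Lipschitz constant at most $\varepsilon_d$ on $e^\perp$. By the Gaussian Poincar\'e inequality, an $\varepsilon_d$-Lipschitz function has variance at most $\varepsilon_d^2$. Hence $\E|H_d(G)-m_d(\xi)|\le\varepsilon_d$, and (\ref{2.3}) yields
\begin{equation}\label{3.3}
\E(1-m_d(\xi))_+\to0,\qquad \E\left[(m_d(\xi)-1)_+F_d(\xi)\right]\to0.
\end{equation}

The functions $m_d$ have bounded Lipschitz constants, and $\E F_d(\xi)=1$. Therefore, (\ref{3.3}) shows that the numbers $m_d(0)$ are bounded from below and from above. Every subsequence has thus a further subsequence along which $m_d\to m$ locally uniformly and $F_d\to F\in\mathcal F_1$ in the weak$^*$ sense. By dominated convergence, $m_d\to m$ also in the Gaussian $L^1$ space.

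The limit $m$ is nondecreasing, with Lipschitz constant at most $1/\tau$. By (\ref{3.3}), $m\ge1$ and $(m-1)F=0$ almost everywhere. If $m(\tau)>1$, then $F$ would vanish almost everywhere on $(t,\infty)$ for some $t<\tau$, against Lemma \ref{L3}. Hence $m(\tau)=1$, and so $m(s)\le\max\{1,s/\tau\}$ for all $s$. We conclude that
\begin{equation}\label{3.4}
\limsup_{d\to\infty}\E H_d(G)\le\E\max\{1,\xi/\tau\}=\Phi(\tau)+\frac{\varphi(\tau)}{\tau}.
\end{equation}
With (\ref{3.2}), this is the upper bound for $W_d$.

It remains to show that the bounds are attained. For $d=3$, the following body is Blaschke's example. Let $\rho:=2^{1/(d-1)}$, and let $\theta_0\in(0,\pi/2)$ be given by $\sin\theta_0=1/\rho$. For $s\in[0,1]$, define $\theta(s)\in[\theta_0,\pi/2]$ by
$$ s^{d-1}=2\sin^{d-1}\theta(s)-1.$$
Put
$$ z_1(s):=\int_s^1\tan\theta(t)\,\D t,\qquad z_2(s):=\sqrt{\rho^2-s^2}-\sqrt{\rho^2-1}.$$
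The integral is finite, since $\tan\theta(t)=O((1-t)^{-1/2})$ as $t\uparrow1$. Both functions are concave and decreasing, and they vanish at $1$. Hence
$$ Z_d:=\{(x,t)\in B^{d-1}\times\R:-z_2(\|x\|)\le t\le z_1(\|x\|)\}$$
is a convex body of revolution.

For $\theta_0\le\theta<\pi/2$, consider the boundary points of $Z_d$ having an outer normal which makes an angle at most $\theta$ with the last basis vector. Their projection to $\R^{d-1}$ has volume $\kappa_{d-1}(2\sin^{d-1}\theta-1)$. For the unit ball, the corresponding volume is $\kappa_{d-1}\sin^{d-1}\theta$. Normals at angles less than $\theta_0$ occur only at the apex. The lower boundary of $Z_d$ is a cap of a sphere of radius $\rho$, and $\rho^{d-1}=2$. It follows that $S_{d-1}(Z_d,\cdot)=d\kappa_d\,f\sigma$, where $f=2$ on
$$ \{u:0<u_d<\cos\theta_0\}\cup\{u:u_d<-\cos\theta_0\}$$
and $f=0$ almost everywhere else. Thus $Z_d\in\B_d$. Moreover,
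$$ {\rm diam}\,Z_d\ge z_1(0)\ge\tan\theta_0=(\rho^2-1)^{-1/2}=(1+o(1))\frac{\sqrt d}{\tau}.$$
This gives the lower bounds for $D_d$ and $R_d$.

Finally, let $K_d$ be the translate of $Z_d$ with Santal\'o point $o$. The last estimate and Lemma \ref{L4} show that $\|p_d\|\to1/\tau$. Since
$$ H_d(G)\ge\max\{1,\|p_d\|\xi\}-(1-H_d(G))_+,$$
it follows from (\ref{2.3}) that $\E H_d(G)$ converges to the right side of (\ref{3.4}). This completes the proof. \hfill$\Box$

\section{The asymptotic formula of Theorem \ref{T2}}\label{sec4}

We write $v_d:=\inf\{v(K):K\in\B_d\}$. Since $2^{-1/(d-1)}\le v_d\le1$, we have
\begin{equation}\label{4.1}
d(1-v_d)=-(d-1)\log v_d+o(1)\le\log2+o(1).
\end{equation}
The following two lemmas show that $d(1-v_d)\to c$. By (\ref{4.1}), this implies $c\le\log2$.

The first lemma passes from a convex function to convex bodies of high dimension, in the manner of Artstein-Avidan, Klartag and Milman \cite{AKM04}.

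\begin{lemma}\label{L5}
For all $k$, $f$, $\psi$ as in the definition of $c$, we have
$$ \liminf_{d\to\infty}d(1-v_d)\ge J(f,\psi).$$
\end{lemma}

\begin{proof}
Put $I:=(2\pi)^{-k/2}\int e^{-\psi^*}$ and $w:=\psi-\frac12\|\cdot\|^2$. Since $\psi$ grows at most quadratically, $\psi^*$ grows at least quadratically, and $I$ is finite. We can assume that $I>0$.

For $d>k$, write $u=(u',u'')\in\R^k\times\R^{d-k}$ and define $f_d(u):=f(u')$ for $u\in\Sd$. Under $\sigma$, the direction of $u'$ is uniformly distributed and independent of $\|u'\|$. Further, $f_d$ is even in $u''$. Hence $f_d$ is admissible, and Theorem A yields a body $K_d\in\B_d$ with $S_{d-1}(K_d,\cdot)=d\kappa_d\,f_d\sigma$. We compare it with the compact convex set
$$ L_d:=\left\{(x,y)\in\R^k\times\R^{d-k}:\frac1d\,\psi^*(\sqrt d\,x)+\frac12\|y\|^2\le\frac12\right\}.$$
For $(x,y)\in L_d$ and $u\in\Sd$, the Fenchel--Young inequality gives
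$$ \langle x,u'\rangle+\langle y,u''\rangle\le\frac{\psi^*(\sqrt d\,x)+\psi(\sqrt d\,u')}{d}+\frac{\|y\|^2+\|u''\|^2}{2}\le1+\frac{w(\sqrt d\,u')}{d}.$$

Under $\sigma$, the vector $\sqrt d\,u'$ has a density proportional to $(1-\|g\|^2/d)_+^{(d-k-2)/2}$. These densities converge pointwise to the standard Gaussian density. For $d\ge2k+4$ they are bounded by a fixed multiple of $e^{-\|g\|^2/4}$. Therefore,
\begin{equation}\label{4.2}
\int h(L_d,\cdot)f_d\,\D\sigma\le1+\frac{\E[w(G)f(G)]+o(1)}{d}.
\end{equation}
On the other hand, by Fubini's theorem,
$$ v(L_d)=\frac{\kappa_{d-k}}{\kappa_d\,d^{k/2}}\int_{\R^k}\left(1-\frac{2\psi^*(x)}{d}\right)_+^{(d-k)/2}\D x.$$
The factor before the integral tends to $(2\pi)^{-k/2}$, so that $\liminf v(L_d)\ge I$ by Fatou's lemma. We insert this and (\ref{4.2}) in Minkowski's inequality (\ref{2.1}) and take logarithms. The result is
$$ (d-1)\log v(K_d)\le\E[w(G)f(G)]-\log I+o(1)=-J(f,\psi)+o(1).$$
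The assertion now follows from (\ref{4.1}).
\end{proof}

For the converse, the natural choice would be $\psi=h^2/2$. However, $h$ can be as large as $\sqrt d$, by Theorem \ref{T1}, and Lemma \ref{L2} controls $(h-1)_+$ only in the mean. We therefore let $\psi$ grow linearly beyond a threshold.

\begin{lemma}\label{L6}
Uniformly for $K\in\B_d$, we have $d(1-v(K))\le c+o(1)$.
\end{lemma}

\begin{proof}
Let $K\in\B_d$ and $v=v(K)$. We apply the definition of $c$ with $k=d$ and with the admissible function $f$ of $K$. Put $\delta:=d^{-1/4}$ and $\lambda:=(1+\delta)\sqrt d$, and define
$$ \chi(t):=\begin{cases}t^2/2,&0\le t\le\lambda,\\ \lambda t-\lambda^2/2,&t\ge\lambda,\end{cases}\qquad\quad\psi(g):=\chi(h(K,g)).$$
Then $\psi$ is convex. If $\|\cdot\|_K$ denotes the gauge function of $K$, then $\psi^*(x)=\|x\|_K^2/2$ for $\|x\|_K\le\lambda$, and $\psi^*(x)=\infty$ otherwise. Hence, by Chebyshev's inequality for $\|G\|^2$,
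\begin{equation}\label{4.3}
(2\pi)^{-d/2}\int e^{-\psi^*}=v\,{\mathbb P}(\|G\|\le\lambda)\ge v\left(1-\frac1{2d\delta^2}\right)=1-o(1).
\end{equation}

Let $s:=\|G\|$, and let $h$ stand for $h(U)$. Since $\chi$ is convex and $\chi(s)\le s^2/2$, we have
$$ \psi(G)-\tfrac12\|G\|^2\le\chi(sh)-\chi(s)\le\chi'(sh)\,s\,(h-1).$$
If $h\ge1$, we use $\chi'(sh)\le(1+\delta)\sqrt d$. If $h<1$, we use
$$ \chi'(sh)\ge h\min\{s,\sqrt d\}\ge\sqrt d-\sqrt d\,(1-h)-|s-\sqrt d|.$$
In both cases, $\psi(G)-\frac12\|G\|^2$ is at most
$$ \sqrt d\,s\,(h-1)+\delta\sqrt d\,s\,(h-1)_++\sqrt d\,s\,(1-h)_+^2+s\,|s-\sqrt d|\,(1-h)_+.$$
We multiply by $f(U)\le2$ and take expectations. The variables $s$ and $U$ are independent, $\E s\le\sqrt d$, and $\E[s|s-\sqrt d|]\le\E|s^2-d|\le\sqrt{2d}$. By Lemma \ref{L2}, we obtain
$$ \E\left[\left(\psi(G)-\tfrac12\|G\|^2\right)f(G)\right]\le\sqrt d\,(\E s)(v-1)+4\delta+\frac8d+4\sqrt{\frac2d}.$$
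Since $\E s/\sqrt d\to1$ and $d(1-v)$ is bounded, the right side is $d(v-1)+o(1)$. Together with (\ref{4.3}), this gives $c\ge J(f,\psi)\ge d(1-v)-o(1)$, where the error term does not depend on $K$.
\end{proof}

\section{An example}\label{sec5}

To finish the proof of Theorem \ref{T2}, we show that $c\ge1/(2\pi)$. The function $f-1$ has to be odd and orthogonal to the linear functions. This suggests to take the sign of a cubic form.

Let $k=3m$, denote the coordinates of $\R^k$ by $x_i,y_i,z_i$, $i=1,\dots,m$, and put
$$ S:=\frac1{\sqrt m}\sum_{i=1}^mx_iy_iz_i,\qquad f:=1+{\rm sgn}\,S.$$
The form $S$ is odd. It is preserved if the signs of two of the coordinates $x_i,y_i,z_i$ with the same index are changed. Hence $f$ is admissible.

Fix $N>0$, let $b(t):=N\sin(t/N)$, and define
$$ T:=\frac1{\sqrt m}\sum_{i=1}^mb(x_i)b(y_i)b(z_i),\qquad \psi:=\tfrac12\|\cdot\|^2-aT,\qquad a:=\frac1{\sqrt{2\pi}}.$$
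The Hessian of $T$ is block diagonal, and $b,b',b''$ are bounded. Therefore, the operator norm of the Hessian of $aT$ is everywhere at most $\theta_m$, where $\theta_m\to0$ as $m\to\infty$. For large $m$, the function $\psi$ is thus convex, and Taylor's formula gives
$$ \psi^*(g)=\sup_{q\in\R^k}\left(\frac{\|g\|^2}2-\frac{\|q\|^2}2+aT(g+q)\right)\le\frac{\|g\|^2}2+aT(g)+\frac{a^2\|\nabla T(g)\|^2}{2(1-\theta_m)}.$$
Since $\E T(G)=0$, it follows that
\begin{equation}\label{5.1}
J(f,\psi)\ge\log\E\exp\left(-aT(G)-\frac{a^2\|\nabla T(G)\|^2}{2(1-\theta_m)}\right)+a\,\E\left[T(G)\,{\rm sgn}\,S(G)\right].
\end{equation}

With independent standard normal variables $\xi_1,\xi_2,\xi_3$, let
$$ \beta:=\E b(\xi_1)^2,\qquad\beta':=\E b'(\xi_1)^2,\qquad\gamma^2:=\E\big(b(\xi_1)b(\xi_2)b(\xi_3)-\xi_1\xi_2\xi_3\big)^2,$$
where $\gamma\ge 0$. As $m\to\infty$, the central limit theorem shows that $T(G)$ converges in distribution to a centered normal variable of variance $\beta^3$. By the law of large numbers, $\|\nabla T(G)\|^2\to3\beta^2\beta'$ in probability. Further, $\E(T(G)-S(G))^2=\gamma^2$, and $\E|S(G)|\to\sqrt{2/\pi}$ by the central limit theorem and $\E S(G)^2=1$. Now (\ref{5.1}) and Fatou's lemma yield
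$$ c\ge\frac{a^2\beta^3}2-\frac{3a^2\beta^2\beta'}2+a\left(\sqrt{\frac2\pi}-\gamma\right).$$
As $N\to\infty$, we have $\beta\to1$, $\beta'\to1$ and $\gamma\to0$, by dominated convergence. Hence
$$ c\ge-a^2+a\sqrt{\frac2\pi}=\frac1{2\pi}.$$
Theorem \ref{T2} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{sec6}

As in the classical work of Bol and Diskant (see \cite[Sects.~7.2, 7.5]{Sch14}), we use the inner parallel bodies
$$ K_t:=\{x\in\R^d:x+tB^d\subset K\},\qquad 0\le t<r:=r(K).$$
The point is that they inherit a bound for the surface area measure. This allows us to apply Lemma \ref{L1} to each of them.

We need the following known fact (see \cite{Wei73}, \cite{Hug96}). The support function of a convex body is twice differentiable at almost every $u\in\Sd$. The eigenvalues of its Hessian on $u^\perp$ are the principal radii of curvature at $u$. Their product is the density of the absolutely continuous part of the surface area measure, with respect to $d\kappa_d\,\sigma$.

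\begin{lemma}\label{L7}
Under the assumption of Theorem \ref{T3}, let $0\le t<r$. Then $t<\rho$, and $S_{d-1}(K_t,\cdot)=d\kappa_d\,f_t\sigma$ with $f_t\le(\rho-t)^{d-1}$.
\end{lemma}

\begin{proof}
Let $M:=K_t+tB^d\subset K$ and
$$ \omega:=\{u\in\Sd:h(M,u)=h(K,u)\}.$$
If $x$ is a boundary point of $K_t$, then the ball $x+tB^d$ meets the boundary of $K$. An outer unit normal $u$ of $K$ at a common point satisfies $\langle x,u\rangle+t=h(K,u)$. Hence $u\in\omega$, and $u$ is an outer normal of $K_t$ at $x$. Since almost every boundary point of $K_t$ has only one outer unit normal, $S_{d-1}(K_t,\cdot)$ is concentrated on $\omega$.

For $u\in\omega$, the face of $M$ with normal $u$ is contained in the corresponding face of $K$. Together with the Steiner formula for area measures, this gives
$$ S_{d-1}(K_t,\cdot)\le S_{d-1}(M,\cdot)\le S_{d-1}(K,\cdot)\le\rho^{d-1}d\kappa_d\,\sigma\quad\mbox{on }\omega.$$
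In particular, $S_{d-1}(K_t,\cdot)$ is absolutely continuous. If $r_1,\dots,r_{d-1}$ are the principal radii of $K_t$, then its density is $f_t=\prod r_i$, and the principal radii of $M$ are $r_i+t$. Almost everywhere on $\omega$, we therefore have
$$ f_t^{1/(d-1)}+t\le\prod_{i=1}^{d-1}(r_i+t)^{1/(d-1)}\le\rho,$$
by the superadditivity of the geometric mean. Outside $\omega$, we have $f_t=0$ almost everywhere. As $K_t$ has interior points, $f_t$ is positive on a set of positive measure, and so $t<\rho$.
\end{proof}

It follows that $r\le\rho$. Put $y(t):=v(K_t)$. The coarea formula, applied to the distance from the boundary of $K$, gives
$$ y(t)=d\int_t^r\left(\int f_s\,\D\sigma\right)\D s.$$
Thus $y$ is absolutely continuous and positive on $[0,r)$, and $y(t)\to0$ as $t\uparrow r$. By Lemmas \ref{L1} and \ref{L7}, for almost all $t$,
$$ -y'(t)\le d\,(\rho-t)^{\frac{d-1}{d+1}}\,y(t)^{\frac{d-1}{d+1}}.$$
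Since $\alpha-1=(d-1)/(d+1)$ and $\alpha/d=2/(d+1)$, this can be written as
$$ \frac{\D}{\D t}\,y(t)^{\alpha/d}\ge\frac{\D}{\D t}\,(\rho-t)^\alpha.$$
Integration over $[0,r)$ yields (\ref{1.2}).

Now let $K\in\B_d$. Then $r(K)\le1$, since $v(K)\le1$. We can take $\rho=2^{1/(d-1)}$, and we know that $v(K)\ge1/\rho$. Hence the right side of (\ref{1.2}) is at most
$$ \rho^\alpha-\rho^{-\alpha/d}=\frac{\tau^2}d+O\left(\frac1{d^2}\right).$$
As $1/\alpha=1/2+1/(2d)$ and $\rho>1$, we conclude that $1-r(K)\le(1+o(1))\tau/\sqrt d$. \hfill$\Box$

\end{document}
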